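\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand\R{\mathbb R}
\newcommand\avg[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\BMO}{BMO}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[One-sided median porosity via the rising sun lemma]{One-sided median porosity and Muckenhoupt distance weights via the rising sun lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Goksan and Uriarte-Tuero proved that a nonempty set $E\subset\R$ is right median porous if and only if some negative power of the distance to $E$ is a one-sided Muckenhoupt $A_p$ weight, where $1<p<\infty$. We give a short, self-contained proof of their theorem. An interval is cut at a minimum point of an auxiliary function, and the rising sun lemma is applied on each side of the cut. This gives a product inequality for level sets, from which the one-sided $A_p$ condition follows by integration. The proof uses no properties of medians, no one-sided $\BMO$ and no earlier results on one-sided weights.
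\end{abstract}

\maketitle

\section{Introduction}
\label{sec_intro}

Negative powers of the distance $d_E$ to a set $E\subset\R^n$ are a basic source of Muckenhoupt weights, with applications to Hardy-Sobolev inequalities among other topics \cite{DILTV}. Whether such a power satisfies an $A_p$ condition depends on how the holes of $E$ are distributed. Following work of Vasin on the circle \cite{V}, Anderson, Lehrb\"ack, Mudarra and V\"ah\"akangas \cite{ALMV} showed that $d_E^{-\alpha}\in A_1$ for some $\alpha>0$ exactly when $E$ is weakly porous. Pasquariello and Uriarte-Tuero \cite{PU} identified median porosity as the corresponding condition for $1<p<\infty$, and G\'omez Vargas \cite{G} independently found a related characterization.

On the real line, the same question can be asked for Sawyer's one-sided classes $A_p^+$ \cite{S}. Aimar, G\'omez, G\'omez Vargas and Mart\'in-Reyes \cite{AGGM} answered it for $p=1$; see \cite{LMV} for a parabolic version. For $1<p<\infty$, Goksan and Uriarte-Tuero introduced right median porosity (see Definition \ref{def_porous}) and proved the following theorem \cite[Theorem 1.4]{GU}.

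\begin{theorem}
\label{thm_main}
For a nonempty set $E\subset\R$, the following statements are equivalent:
\begin{enumerate}[label=\upshape(\alph*)]
\item $d_E^{-\alpha}\in A_p^+$ for some $1<p<\infty$ and some $\alpha>0$.
\item For each $1<p<\infty$, there is an $\alpha>0$ with $d_E^{-\alpha}\in A_p^+$.
\item $E$ is $(s,t)$-right median porous for some pair $0<s<t<1$.
\item $E$ is $(s,t)$-right median porous for every pair $0<s<t<1$.
\end{enumerate}
\end{theorem}

The difficult implication is from (c) to (b). The proof in \cite{GU}, which is the only one we know of, first bounds the one-sided median differences of $-\log d_E$. It then establishes a John-Nirenberg inequality under this bound, using a dyadic chaining lemma, the semicontinuity of maximal and minimal medians, a differentiation theorem for medians, and an iterated selection of intervals. The conclusion is reached through a median characterization of $A_p^+$, which rests on the $A_\infty^+$ theory of \cite{MPT}, and through the correspondence between $\BMO^+$ and $A_p^+$ from \cite{MT}.

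The purpose of this paper is to prove Theorem \ref{thm_main} without any of these tools. The only result we quote is Lebesgue's differentiation theorem. We deduce the difficult implication from the following criterion, in which $D(S,I)=|S\cap I|/|I|$, and $I^-$ and $I^+$ are the left and right halves of the interval $I$.

\begin{theorem}
\label{thm_density}
Let $u:\R\to[0,\infty)$ be a measurable function which does not vanish a.e.\ on any interval. Suppose there are $0<s<t<1$ and $0<\kappa<1$ such that, for every interval $I$ and every $r>0$,
\begin{equation}
\label{eq_density}
D(\{u<r\},I^+)<t \quad\implies\quad D(\{u<\kappa r\},I^-)\le s.
\end{equation}
Then there is $\beta=\beta(s,t,\kappa)>0$ such that $u^{-\alpha}\in A_p^+$ whenever $1<p<\infty$ and $0<\alpha<\beta\min(1,p-1)$.
\end{theorem}

Here is the idea. Given $I=(a,b)$, a level $\rho$ and a number $\mu\in(s,t)$, cut $I$ at a point $c$ where $|\{u<\rho\}\cap(a,x)|-\mu x$ is smallest. The minimality of $c$ prevents the intervals of the rising sun lemma from crossing $c$ in either direction. As a result, the sets $\{u<\kappa^k\rho\}$ shrink geometrically on $(a,c)$, and the sets $\{u\ge\kappa^{-k}\rho\}$ shrink geometrically on $(c,b)$. We need not know where $c$ is: one of the two pieces contains the corresponding half of $I$, and this is enough to bound the \emph{product} of the two densities. That bound is a weak-type form of the $A_2^+$ condition.

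Several ingredients are borrowed. The rising sun lemma is due to Riesz \cite{R}, and it is a familiar tool for John-Nirenberg inequalities on the line; see, for example, \cite{L}. It is standard in the one-sided theory to work on intervals where all averages taken from one endpoint are controlled, and to split these intervals into geometrically shrinking pieces \cite{MR,MPT,MT}. Such splittings also appear in \cite[Section 3]{GU}. The comparison between holes and distances in Lemma \ref{lem_dist} is a variant of \cite[Lemma 4.1(a)]{GU}, which draws on \cite{PU}, and our proof of the easier implication is a shortened form of \cite[Lemma 4.2]{GU}. Our contribution is to apply \eqref{eq_density} directly inside the rising sun intervals and to use one cut for both sides, which leads to the product inequality.

Section \ref{sec_prelim} contains the definitions. Theorem \ref{thm_density} is proved in Section \ref{sec_density} and Theorem \ref{thm_main} in Section \ref{sec_main}. In Section \ref{sec_extra}, we note that Theorem \ref{thm_density} also gives the difficult half of the median characterization of $\BMO^+$ in \cite{GU}.

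\section{Preliminaries}
\label{sec_prelim}

\subsection{Intervals and distance functions}

The letters $I$ and $J$ denote bounded nonempty open intervals, and $|\cdot|$ is Lebesgue measure. For $I=(a,b)$, a measurable set $S$, and a nonnegative or integrable function $g$, put
\[
I^-=(a,\tfrac{a+b}2),\qquad I^+=(\tfrac{a+b}2,b),\qquad
D(S,I)=\frac{|S\cap I|}{|I|},\qquad \avg{g}{I}=\frac1{|I|}\int_I g.
\]
For a nonempty set $E\subset\R$ and $r>0$, let $d_E(x)=\inf_{y\in E}|x-y|$ and $E_r=\{d_E<r\}$. Negative powers of $0$ are understood to be $+\infty$.

\subsection{One-sided \texorpdfstring{$A_p$}{Ap} weights}

\begin{definition}
\label{def_Ap}
Let $1<p<\infty$. A function $w:\R\to[0,\infty]$ belongs to $A_p^+$ if it is locally integrable, positive a.e., and
\[
[w]_{A_p^+}=\sup_I\,\avg{w}{I^-}\,\avg{w^{-1/(p-1)}}{I^+}^{\,p-1}<\infty.
\]
\end{definition}

To estimate averages we use Kolmogorov's inequality: if $g:I\to[0,\infty]$ is measurable, $0<Z<\infty$, and $D(\{g>\lambda\},I)\le Z\lambda^{-\beta}$ for all $\lambda>0$, then, for $0<q<\beta$,
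\begin{equation}
\label{eq_Kolmogorov}
\avg{g^q}{I}\le\int_0^\infty q\lambda^{q-1}\min(1,Z\lambda^{-\beta})\,d\lambda
=\frac{\beta}{\beta-q}\,Z^{q/\beta}.
\end{equation}

\subsection{Right median porosity}

Fix a nonempty set $E\subset\R$. For $\ell\ge0$ and $0<s<1$, we call $I$ \emph{$(\ell,s)$-filled} if $I\setminus E$ contains finitely many disjoint open intervals, each of length at least $\ell$, whose total length is at least $(1-s)|I|$. This property persists when $\ell$ is decreased. In this language, the definitions of \cite{GU} read as follows.

\begin{definition}
\label{def_porous}
Let $0<s<t<1$ and $0<\delta<1$. Put
\[
L_t(E,I)=\sup\{\ell>0: I\text{ is }(\ell,t)\text{-filled}\},
\]
with $\sup\emptyset=0$. The set $E$ is \emph{$(s,t,\delta)$-right median porous} if $I^-$ is $(\delta L_t(E,I^+),s)$-filled for every $I$. It is \emph{$(s,t)$-right median porous} if this holds for some $0<\delta<1$.
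\end{definition}

\section{A density criterion for \texorpdfstring{$A_p^+$}{Ap+}}
\label{sec_density}

This section is devoted to Theorem \ref{thm_density}. The first lemma turns a comparison of two sets on adjacent intervals into a comparison on a single interval.

\begin{lemma}
\label{lem_sun}
Let $0<\mu<\nu<1$, and let $S,T\subset\R$ be measurable sets such that, for every $J$,
\begin{equation}
\label{eq_sun}
D(S,J^-)>\mu\quad\implies\quad D(T,J^+)\ge\nu.
\end{equation}
If $a\le c$ and $|S\cap(x,c)|\le\mu(c-x)$ for all $x\in[a,c]$, then
\[
|S\cap(a,c)|\le\frac\mu\nu\,|T\cap(a,c)|.
\]
\end{lemma}

\begin{proof}
We start with the rising sun construction. Let
\[
\Phi(x)=|S\cap(a,x)|-\mu x,\qquad
\Omega=\Bigl\{x\in[a,c]:\Phi(x)>\min_{[a,x]}\Phi\Bigr\}.
\]
Clearly $a\notin\Omega$, and $c\notin\Omega$ by hypothesis, so $\Omega$ is an open subset of $(a,c)$. It contains almost every point of $S\cap(a,c)$, because $\Phi'=1-\mu>0$ at almost every such point.

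Let $(y,z)$ be a component of $\Omega$, so that $y,z\notin\Omega$. If $y<x<z$, then a minimum point of $\Phi$ on $[a,x]$ is not in $\Omega$, so it lies in $[a,y]$. Hence $\Phi(x)>\min_{[a,x]}\Phi=\min_{[a,y]}\Phi=\Phi(y)$. Also, $\Phi(z)\le\Phi(y)$ since $z\notin\Omega$. In other words,
\begin{equation}
\label{eq_component}
D(S,(y,x))>\mu\quad\text{for }y<x<z,\qquad\qquad D(S,(y,z))\le\mu.
\end{equation}

Now let $J_n=(y,y+2^{-n}(z-y))$ for $n\ge0$. By \eqref{eq_component}, $D(S,J_n^-)>\mu$, so \eqref{eq_sun} gives $D(T,J_n^+)\ge\nu$. The intervals $J_n^+$ partition $(y,z)$ up to a countable set. Therefore
\[
|S\cap(y,z)|\le\mu(z-y)\le\frac\mu\nu\,|T\cap(y,z)|,
\]
and it remains to sum over the components of $\Omega$.
\end{proof}

Reflecting the line gives a mirror version of Lemma \ref{lem_sun}: if \eqref{eq_sun} holds with $J^-$ and $J^+$ interchanged, $c\le b$, and $|S\cap(c,x)|\le\mu(x-c)$ for all $x\in[c,b]$, then $|S\cap(c,b)|\le\frac\mu\nu|T\cap(c,b)|$. The two versions together yield the product inequality.

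\begin{proposition}
\label{prop_product}
Let $u$, $s$, $t$ and $\kappa$ be as in Theorem \ref{thm_density}. There is $\beta=\beta(s,t,\kappa)>0$ such that, for every $I$ and all $r,R>0$,
\begin{equation}
\label{eq_product}
D(\{u<r\},I^-)\,D(\{u\ge R\},I^+)\le4\Bigl(\frac rR\Bigr)^\beta.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
\mu=\frac{s+t}2,\qquad
\theta=\max\Bigl(\frac\mu t,\frac{1-\mu}{1-s}\Bigr)\in(\tfrac12,1),
\]
and define $\beta>0$ by $\kappa^{2\beta}=\theta$. We may assume $r\le R$, since \eqref{eq_product} is trivial otherwise. Let $\rho=\sqrt{rR}$ and consider the decreasing sequences of sets
\[
F_j=\{u<\kappa^j\rho\},\qquad G_j=\{u\ge\kappa^{-j}\rho\},\qquad j=0,1,2,\dots
\]
Since $s<\mu<t$, condition \eqref{eq_density} at the levels $\kappa^j\rho$ and $\kappa^{-j-1}\rho$ shows that, for every $J$,
\begin{align}
\label{eq_F} D(F_{j+1},J^-)>\mu\quad&\implies\quad D(F_j,J^+)\ge t,\\
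\label{eq_G} D(G_{j+1},J^+)>1-\mu\quad&\implies\quad D(G_j,J^-)\ge1-s.
\end{align}

Write $I=(a,b)$, and let $c$ be a minimum point of the continuous function $x\mapsto|F_0\cap(a,x)|-\mu x$ on $[a,b]$. As $G_0$ is the complement of $F_0$, minimality gives
\begin{align*}
|F_0\cap(x,c)|&\le\mu(c-x)&&\text{for }a\le x\le c,\\
|G_0\cap(c,x)|&\le(1-\mu)(x-c)&&\text{for }c\le x\le b.
\end{align*}
These inequalities remain true for the smaller sets $F_{j+1}$ and $G_{j+1}$. We may thus apply Lemma \ref{lem_sun} to \eqref{eq_F}, and its mirror version to \eqref{eq_G}, obtaining
\[
|F_{j+1}\cap(a,c)|\le\theta|F_j\cap(a,c)|,\qquad
|G_{j+1}\cap(c,b)|\le\theta|G_j\cap(c,b)|.
\]
Hence $|F_k\cap(a,c)|$ and $|G_k\cap(c,b)|$ are both at most $\theta^k|I|$, for every $k\ge0$. Either $I^-\subset(a,c)$ or $I^+\subset(c,b)$, so one of $D(F_k,I^-)$ and $D(G_k,I^+)$ is at most $2\theta^k$. The other is at most $1$, and so
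\[
D(F_k,I^-)\,D(G_k,I^+)\le2\theta^k.
\]
Finally, choose $k\ge0$ with $\kappa^{2k+2}<r/R\le\kappa^{2k}$. Then $\{u<r\}\subset F_k$, $\{u\ge R\}\subset G_k$, and $2\theta^k\le4\theta^{k+1}\le4(r/R)^\beta$. This proves \eqref{eq_product}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_density}]
Take $\beta$ from Proposition \ref{prop_product}. Given $I$, let
\[
X=\sup_{r>0}r^{-\beta}D(\{u<r\},I^-),\qquad
Y=\sup_{R>0}R^{\beta}D(\{u\ge R\},I^+).
\]
We have $X>0$ because $u$ is finite, and $Y>0$ because $u$ does not vanish a.e.\ on $I^+$. By \eqref{eq_product}, both numbers are therefore finite, and $XY\le4$.

By assumption, $\alpha$ and $q=\alpha/(p-1)$ are smaller than $\beta$. Applying \eqref{eq_Kolmogorov} to $1/u$ on $I^-$ and to $u$ on $I^+$, we get
\[
\avg{u^{-\alpha}}{I^-}\le\frac\beta{\beta-\alpha}X^{\alpha/\beta},\qquad
\avg{u^{q}}{I^+}\le\frac\beta{\beta-q}Y^{q/\beta}.
\]
Every interval is the left half of another, so the first bound shows that the positive function $u^{-\alpha}$ is locally integrable. Since $q(p-1)=\alpha$, the two bounds together give
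\[
[u^{-\alpha}]_{A_p^+}\le4^{\alpha/\beta}\,\frac\beta{\beta-\alpha}\Bigl(\frac\beta{\beta-q}\Bigr)^{p-1}.\qedhere
\]
\end{proof}

\section{Right median porosity and \texorpdfstring{$A_p^+$}{Ap+} distance weights}
\label{sec_main}

We now turn to Theorem \ref{thm_main}. Throughout this section, $E$ is a nonempty subset of $\R$. The next lemma translates between the holes of $E$ and the densities of its neighbourhoods.

\begin{lemma}
\label{lem_dist}
Let $I$ be an interval and let $0<s<1$.
\begin{enumerate}[label=\upshape(\alph*)]
\item If $0<r\le|I|$ and $D(E_r,I)\le s$, then $I$ is $(r,s)$-filled.
\item If $\ell,\eta>0$ and $I$ is $(\ell,s)$-filled, then $D(E_{\eta\ell},I)\le s+2\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $x\in I\setminus E_r$, the interval $(x-r,x+r)\cap I$ misses $\bar E$ and has length at least $r$. Hence $I\setminus E_r$ is covered by the components of $I\setminus\bar E$ of length at least $r$. There are finitely many of these, and their total length is at least $|I\setminus E_r|\ge(1-s)|I|$.

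(b) Let $I_1,\dots,I_k$ be intervals showing that $I$ is $(\ell,s)$-filled. A point of $I_i\cap E_{\eta\ell}$ is within $\eta\ell$ of an endpoint of $I_i$, so $|I_i\cap E_{\eta\ell}|\le2\eta\ell\le2\eta|I_i|$. The part of $I$ outside these intervals has measure at most $s|I|$.
\end{proof}

We treat the two nontrivial implications separately.

\begin{lemma}
\label{lem_necessity}
If $d_E^{-\alpha}\in A_p^+$ for some $\alpha>0$ and $1<p<\infty$, then $E$ is $(s,t)$-right median porous whenever $0<s<t<1$.
\end{lemma}

\begin{proof}
Let $K=[d_E^{-\alpha}]_{A_p^+}$. For every $I$ and all $r,R>0$, Chebyshev's inequality on $I^-$ and on $I^+$ gives
\begin{equation}
\label{eq_Chebyshev}
D(E_r,I^-)\,\bigl(1-D(E_R,I^+)\bigr)^{p-1}\le K\Bigl(\frac rR\Bigr)^\alpha.
\end{equation}
Fix $I$ and put $\ell=L_t(E,I^+)\le|I^+|$. Local integrability of $d_E^{-\alpha}$ forces $|\bar E|=0$. Thus $D(E_r,I^+)\to0$ as $r\downarrow0$, and $\ell>0$ by Lemma \ref{lem_dist}(a). Since $I^+$ is $(\ell/2,t)$-filled, Lemma \ref{lem_dist}(b) with $\eta=(1-t)/4$ shows that $D(E_R,I^+)\le(1+t)/2$ for $R=(1-t)\ell/8$. Taking $r=\delta\ell$ in \eqref{eq_Chebyshev}, we find that
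\[
D(E_{\delta\ell},I^-)\le K\Bigl(\frac{8\delta}{1-t}\Bigr)^\alpha\Bigl(\frac2{1-t}\Bigr)^{p-1}.
\]
Choose $\delta\in(0,1)$, independently of $I$, so that the right-hand side is at most $s$. Then $I^-$ is $(\delta\ell,s)$-filled by Lemma \ref{lem_dist}(a).
\end{proof}

\begin{lemma}
\label{lem_sufficiency}
If $E$ is $(s,t,\delta)$-right median porous, then $u=d_E$ satisfies the hypotheses of Theorem \ref{thm_density}, with $(s+t)/2$ in place of $s$, the same $t$, and $\kappa=\delta(t-s)/16$.
\end{lemma}

\begin{proof}
Every interval is the left half of another, so by Definition \ref{def_porous} it contains an open interval disjoint from $E$. Hence $d_E$ does not vanish a.e.\ on any interval.

Suppose $D(E_r,I^+)<t$. We must show that $D(E_{\kappa r},I^-)\le(s+t)/2$.

\underline{Case 1}: $r>2|I|$. Some point of $I^+$ has distance at least $r$ from $E$, so $d_E\ge r-|I|>r/2$ on all of $I$. Since $\kappa<1/2$, the set $E_{\kappa r}\cap I^-$ is empty.

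\underline{Case 2}: $r\le2|I|$. Then $r/4\le|I^+|$ and $D(E_{r/4},I^+)<t$, so $L_t(E,I^+)\ge r/4$ by Lemma \ref{lem_dist}(a). By right median porosity, $I^-$ is $(\delta r/4,s)$-filled. Lemma \ref{lem_dist}(b) with $\eta=(t-s)/4$ now gives $D(E_{\kappa r},I^-)\le s+2\eta=(s+t)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Lemma \ref{lem_necessity} gives (a)$\implies$(d). Lemma \ref{lem_sufficiency} and Theorem \ref{thm_density} give (c)$\implies$(b). The implications (d)$\implies$(c) and (b)$\implies$(a) are immediate.
\end{proof}

\section{A further result}
\label{sec_extra}

Theorem \ref{thm_density} is not restricted to distance functions. As an illustration, we recover the implication (c)$\implies$(a) of \cite[Theorem 1.6]{GU}, for which the John-Nirenberg inequality of that paper was developed. For a measurable function $f:\R\to\R$ and $0<s<1$, write
\[
M_s(f,I)=\sup\{\lambda\in\R:D(\{f<\lambda\},I)\le s\}.
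\]
Recall that $\BMO^+$ consists of the locally integrable $f$ with $\sup_I\avg{(f-\avg{f}{I^+})^+}{I^-}<\infty$.

\begin{corollary}
\label{cor_BMO}
Let $f:\R\to\R$ be measurable, $0<s<t<1$ and $C>0$. If $M_t(f,I^-)-M_s(f,I^+)\le C$ for every $I$, then $f\in\BMO^+$.
\end{corollary}

\begin{proof}
If $D(\{f>\lambda\},I^+)<1-s$, then $M_s(f,I^+)\le\lambda$. Hence $M_t(f,I^-)\le\lambda+C$, which implies $D(\{f>\lambda+C\},I^-)\le1-t$. Thus $u=e^{-f}$ satisfies \eqref{eq_density} with $(1-t,1-s,e^{-C})$ in place of $(s,t,\kappa)$, and Theorem \ref{thm_density} provides $\alpha>0$ with $e^{\alpha f}\in A_2^+$. In particular, $e^{\alpha f}$ and $e^{-\alpha f}$ are locally integrable, and therefore so is $f$. By the inequality $x^+\le e^x$ and Jensen's inequality,
\[
\alpha\avg{(f-\avg{f}{I^+})^+}{I^-}
\le\avg{e^{\alpha f}}{I^-}\,e^{-\alpha\avg{f}{I^+}}
\le\avg{e^{\alpha f}}{I^-}\avg{e^{-\alpha f}}{I^+}
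\le[e^{\alpha f}]_{A_2^+}.\qedhere
\]
\end{proof}

\end{document}
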